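# The Critical Decay Rate of a Dynamical System for Sparse Recovery

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Locally Competitive Algorithm (LCA) is a continuous-time network for $\ell_1$-minimization. Accurate sparse recovery requires a small threshold, and simulations suggest reaching it through an exponential decay. This paper determines exactly how fast that decay can be.

For Gaussian measurements we give an explicit critical rate $\gamma_c$. For every $\gamma<\gamma_c$, after a warm-up whose length does not grow with the dimension, the threshold can decay like $e^{-\gamma t}$ and the error follows it down to the noise level. Above $\gamma_c$, the network freezes at a wrong solution from almost every initial state. The rate $\gamma_c$ is positive exactly on the successful side of the Donoho–Tanner phase transition, and it vanishes at the transition with exponent $3/2$. The same constant gives the best geometric continuation ratio for iterative soft thresholding.

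## I. Introduction

Compressed Sensing (CS) recovers an $S$-sparse signal $a^\dagger\in\mathbb R^N$ from $M<N$ measurements $y=\Phi a^\dagger+e$, most often by solving
$$\min_a\ \tfrac12\|y-\Phi a\|_2^2+\lambda\|a\|_1. \tag{1}$$
For Gaussian $\Phi$ and $e=0$, the number of measurements needed for exact recovery as $\lambda\to0$ is known precisely: it is given by the Donoho–Tanner phase transition [3], [4]. Much less is known about the time that recovery takes.

The Locally Competitive Algorithm (LCA) [2] is a system of differential equations that solves (1) and is suited to analog hardware. Balavoine, Rozell and Romberg [1] bounded its convergence speed under the Restricted Isometry Property (RIP), for a fixed threshold $\lambda$ that is large relative to the signal. A large threshold biases the solution. They observed in simulation that an exponentially decreasing threshold gives both speed and accuracy, and they left open its analysis and the choice of the decay rate. The corresponding question for digital solvers is raised in [5].

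This paper shows that the decay rate has a sharp phase transition, and computes it. The main idea is that, in units of the current threshold, the LCA descends a nonconvex energy. Recovery at a given rate is possible when this energy has a stable critical point. We find the rate at which the last such point disappears.

Section II reviews earlier work, Section III states the main results, and Section IV discusses their consequences. The proofs are in the appendices.

## II. Background and Related Work

### A. Existing algorithms

*1) Continuation.* Lowering $\lambda$ geometrically is standard practice in $\ell_1$-solvers [6]. Linear convergence has been proved under RIP-type conditions [7], [8] and under a coherence condition [9]. These results give sufficient decay ratios. They do not reach the phase transition or provide a matching converse.

*2) Rates up to the phase transition.* Let $M_*$ be the Donoho–Tanner number of measurements. For $M>M_*$, Oymak, Recht and Soltanolkotabi [10] showed that projected gradient descent contracts the error by the factor $1-0.3(\sqrt M-\sqrt{M_*})^2/(M+N)$ per step, given the value of $\|a^\dagger\|_1$. Approximate message passing also reaches the transition [11]. It adds a memory term to the iteration, and its state evolution does not describe the LCA or plain iterative thresholding.

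*3) Random landscapes.* Our counting argument belongs to the theory of topological trivialization [12]–[14]. From Huang and Sellke [13] we take the idea of controlling *approximate* critical points by a first moment in order to draw conclusions about dynamics. Their landscapes are smooth and ours is not, so we sum over supports and signs, as in [3], [15]. Tracking a local minimum as a parameter changes slowly is known as state following [16]. Our use of Gordon's inequality follows [17], [18].

### B. The Locally Competitive Algorithm

*1) Structure and dynamics.* With time measured in units of the circuit's time constant, the LCA is
$$\dot u=-u-(\Phi^T\Phi-I)a+\Phi^Ty,\qquad a(t)=T_{\lambda(t)}(u(t)), \tag{2}$$
where $T_\lambda(u)=\operatorname{sign}(u)(|u|-\lambda)_+$ entrywise. A *schedule* is a positive, continuous, piecewise $C^1$ function $\lambda(t)$. Its *decay rate* is $\gamma(t)=-\dot\lambda(t)/\lambda(t)$.

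*2) Notations.* The entries of $\Phi$ are independent $\mathcal N(0,1/M)$, and
$$M/N\to\delta\in(0,1),\qquad S/M\to\rho\in(0,1).$$
The support $\Gamma_\dagger$ of $a^\dagger$ and its signs $s\in\{\pm1\}^{\Gamma_\dagger}$ are fixed before $\Phi$ is drawn. "With high probability" (w.h.p.) means with probability tending to one. We write $W=\Phi^T\Phi$, and $W_\Gamma=\Phi_\Gamma^T\Phi_\Gamma$ for its principal submatrix on $\Gamma$. Unmarked norms are Euclidean or spectral.

*3) Convergence speed.* For a fixed threshold the LCA converges to a solution of (1) [19], [20]. It does so slowly when $\lambda$ is small, because the component of $u$ in $\ker\Phi$ moves at speed at most $\lambda\sqrt N$. Starting from rest, a fixed threshold therefore costs a time proportional to at least $1/\lambda$.

## III. Bounding the Decay Rate of the Threshold

For a standard normal $Z$, for $\theta\ge0$ and with $\nu=1/\delta-\rho$, define
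$$K(\theta)=\rho+\nu\,\mathbb P(|Z|>\theta),\qquad D(\theta)=\rho(1+\theta^2)+\nu\,\mathbb E(|Z|-\theta)_+^2 .$$
Noiseless $\ell_1$-minimization succeeds w.h.p. if $\min D<1$ and fails w.h.p. if $\min D>1$ [3], [4]. The *critical rate* is
$$\boxed{\ \gamma_c=\max_{\theta\ge0}\ \Bigl(1-\sqrt{D(\theta)}\Bigr)_+\Bigl(1-\frac{K(\theta)}{\sqrt{D(\theta)}}\Bigr).\ } \tag{3}$$
By Lemma 1 below, $\gamma_c<1$, and $\gamma_c>0$ if and only if $\min D<1$.

The first result says that every rate below $\gamma_c$ can be sustained.

**Theorem 1.** *Let $0<\gamma<\gamma_c$. There are positive constants $\gamma_0\le\gamma$, $n$, $\bar t$, $\eta$ and $C$, depending only on $(\delta,\rho,\gamma)$, such that w.h.p. the following holds for all magnitudes of $a^\dagger$, all noise vectors $e$ and all initial states $u(0)$.*

*Suppose that $\lambda(0)>0$, $\lambda_{\min}\in[0,\lambda(0)]$ and $\alpha>0$ satisfy*
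$$\|a^\dagger\|,\ \|u(0)\|\le\lambda(0)\sqrt M,\qquad \|e\|\le\eta\lambda_{\min}\sqrt M,\qquad \#\{j\in\Gamma_\dagger:|a_j^\dagger|<\alpha\}\le\eta M .$$
*Let the threshold decay*

1. *at rate $\gamma_0$ until $\lambda\le\eta\alpha$;*
2. *then at the rates $\gamma_i=\gamma_0+i(\gamma-\gamma_0)/n$, $0\le i<n$, for a time $\bar t$ each;*
3. *then at rate $\gamma$;*

*and hold it constant if it ever reaches $\lambda_{\min}$. Then*
$$\|a(t)-a^\dagger\|\le C\sqrt M\,\lambda(t)\qquad\text{for all }t\ge0 .$$

Every signal is covered, since $\alpha$ can be taken to be its smallest nonzero magnitude. The admissible initial states form a ball around the rest state $u(0)=0$.

The second result says that no warm-up makes a larger rate work, even one designed with knowledge of $\Phi$ and $a^\dagger$.

**Theorem 2.** *Let $e=0$, $\gamma>\gamma_c$ and $\gamma\ne1$. W.h.p. the following holds for all magnitudes of $a^\dagger$ and every schedule with $\gamma(t)\to\gamma$. For Lebesgue-almost every $u(0)$, the output $a(t)$ converges to a vector $a^\infty$ with*
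$$\Phi a^\infty=y\qquad\text{and}\qquad a^\infty\ne a^\dagger .$$

The value $\gamma=1$ is left out because the equilibria used in the proof are then not isolated.

The same constant governs the iterative soft-thresholding algorithm (ISTA),
$$a_{l+1}=T_{\mu\lambda_l}\bigl(a_l+\mu\Phi^T(y-\Phi a_l)\bigr),\qquad 0<\mu<(1+\delta^{-1/2})^{-2}. \tag{4}$$
The restriction on the step size is the usual condition $\mu\|\Phi\|^2<1$. Here decay at rate $\gamma$ means $\lambda_{l+1}=(1-\mu\gamma)\lambda_l$.

**Theorem 3.** *(a) Theorem 1 holds for (4), with $a_0$ in place of $u(0)$, time counted in iterations, and constants that also depend on $\mu$.*

*(b) Let $e=0$ and $\gamma_c<\gamma<1/\mu$. Fix $a_0$ and a positive sequence $\lambda_l$ that eventually decays at rate $\gamma$. For any fixed $a^\dagger$ outside a countable set determined by these choices, w.h.p. $a_l$ does not converge to $a^\dagger$.*

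## IV. Application to Compressed Sensing

### A. Estimate of the convergence time

Without noise, Theorem 1 brings the error below $\varepsilon\lambda(0)\sqrt M$ by the time
$$\gamma^{-1}\log(1/\varepsilon)+O\bigl(1+\log_+(\lambda(0)/\alpha)\bigr),$$
for any $\gamma<\gamma_c$. This time is independent of the dimension throughout the region where $\ell_1$-minimization succeeds. With noise, the choice $\lambda_{\min}=\|e\|/(\eta\sqrt M)$ gives a final error $O(\|e\|)$.

### B. Measurements

*Near the phase transition.* Fix $S/N$ and put $\Delta=1-\sqrt{\min D}=1-\sqrt{M_*/M}$. The minimizer $\theta_*$ of $D$ does not depend on $M$. Only $\theta=\theta_*+O(\sqrt\Delta)$ contributes to (3). By the identities (11) below, the two factors at $\theta=\theta_*+h$ are $\Delta-h^2/2+O(\Delta^{3/2})$ and $\theta_*h+O(\Delta)$. Maximizing over $h$ gives
$$\gamma_c=\theta_*\,(2\Delta/3)^{3/2}+O(\Delta^2).$$
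The rate guaranteed in [10] is of order $\Delta^2$. Thus ISTA with continuation eventually converges at a rate of larger order, and it does not need $\|a^\dagger\|_1$.

*Very sparse signals.* Let $\delta\to0$ in (3) with $\rho\theta_0^2\to d\in(0,1)$, where $\theta_0^2=2\log(1/(\rho\delta))$. Then $K(\theta_0)\le2\rho\to0$ and $D(\theta_0)\to d$. Also $D(\theta)\ge\rho\theta^2$, and $D\to\infty$ on $[0,c\theta_0]$ for each $c<1$. Hence $\gamma_c\to1-\sqrt d$, that is,
$$\gamma_c\approx1-\sqrt{2S\log(N/S)/M}.$$
This has the form of the fixed-threshold estimate in [1], now with an exact constant.

*Numerical values.* For the proportions simulated in [1], namely $(N,M,S)=(400,200,5)$, formula (3) evaluates to $\gamma_c\approx0.50$. For $S=40$ it gives $\gamma_c\approx0.07$.

## V. Conclusions

The threshold of the LCA can be lowered at any exponential rate below $\gamma_c$, and faster decay freezes the network at a wrong solution. The same is true of ISTA. Formula (3) extends the Donoho–Tanner curve to a surface whose third coordinate is speed.

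Three questions remain. We do not know whether the warm-up can be dropped for every $\gamma<\gamma_c$. Theorem 2 does not cover schedules whose rate keeps oscillating. It also does not quantify the final error.

## Appendix A: Nodes Dynamics

Constants $c,C>0$, and those implied by $O(\cdot)$, do not depend on the dimension unless stated otherwise.

**Profiles.** Let
$$\mathcal Z=\{z:\|z\|_\infty\le1,\ z_{\Gamma_\dagger}=s\},\qquad f(x)=\max_{z\in\mathcal Z}\langle z,x\rangle=\langle s,x_{\Gamma_\dagger}\rangle+\|x_{\Gamma_\dagger^c}\|_1 .$$
Then $\|a^\dagger+h\|_1-\|a^\dagger\|_1\ge f(h)$ for all $h$.

A *pattern* is a pair $(\Gamma,\zeta)$ with $\Gamma\supseteq\Gamma_\dagger$ and $\zeta\in\{\pm1\}^\Gamma$ extending $s$. The pattern of $x$ has $\Gamma=\Gamma_\dagger\cup\operatorname{supp}x$ and $\zeta_j=\operatorname{sign}x_j$ on $\Gamma\setminus\Gamma_\dagger$. Thus $\partial f(x)=\{z\in\mathcal Z:z_\Gamma=\zeta\}$. To each $x$ we attach
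$$R=\frac{\|x\|}{\sqrt M},\quad \beta=\frac{\|\Phi x\|}{\sqrt M},\quad F=\frac{f(x)}M,\quad E_\gamma(x)=\frac{\beta^2-\gamma R^2}2+F,$$
and, when $\beta>0$, the *parameters* $(\kappa,\xi,\theta)=(|\Gamma|/M,\ \beta/R,\ 1/\beta)$.

Call $x$ an *$\varepsilon$-profile* for $\gamma$ if
$$\|(W-\gamma I)x+z\|\le\varepsilon\sqrt M\quad\text{for some }z\in\partial f(x),$$
and a *profile* if this holds with $\varepsilon=0$. Taking the inner product with $x$, and using $\|z\|\ge\sqrt S$, every $\varepsilon$-profile satisfies
$$|\beta^2-\gamma R^2+F|\le\varepsilon R,\qquad \sqrt{S/M}\le\|\Phi\|\beta+\gamma R+\varepsilon. \tag{5}$$

**Rescaling.** Write $u=a+\lambda\hat z$, so that $\hat z\in\partial\|a\|_1$. Then (2) reads
$$\dot u=-W(a-a^\dagger)-\lambda\hat z+\Phi^Te. \tag{6}$$
Put $v=(u-a^\dagger)/\lambda$. Let $z=z(v)$ be the projection of $v$ onto $\mathcal Z$, and let $g=g(v)=v-z$. Then $z\in\partial f(g)$, and
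$$\dot v=\mathcal F_{\gamma(t)}(v)+(W-I)(\hat z-z)+\Phi^Te/\lambda, \tag{7}$$
where
$$\mathcal F_\gamma(v)=-(W-\gamma I)g-(1-\gamma)z=-(1-\gamma)v-(W-I)g. \tag{8}$$
Moreover,
$$\hat z_j\ne z_j\quad\text{only if}\quad j\in\Gamma_\dagger\ \text{ and }\ |a_j^\dagger|<\lambda(1+|v_j|). \tag{9}$$

We call $\dot v=\mathcal F_\gamma(v)$ the *ideal flow*. Its energy is
$$\mathcal E(v)=\tfrac12\langle g,(W-\gamma I)g\rangle+(1-\gamma)f(g).$$
Along any locally Lipschitz curve, for almost every $t$,
$$\dot{\mathcal E}=-\langle\mathcal F_\gamma(v),\dot g\rangle,\qquad \langle\dot v,\dot g\rangle=\|\dot g\|^2. \tag{10}$$
So $\dot{\mathcal E}=-\|\dot g\|^2$ along the ideal flow. If $\gamma<1$ and $x=g/(1-\gamma)$, then
$$\mathcal E=(1-\gamma)^2M\,E_\gamma(x),\qquad \mathcal F_\gamma(v)=-(1-\gamma)\bigl[(W-\gamma I)x+z\bigr].$$
In particular, equilibria correspond to profiles.

## Appendix B: Lemmas

The first lemma describes the function maximized in (3). Put
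$$\sigma=\sqrt D,\qquad m=1-\sigma,\qquad b=1-K/\sigma,\qquad \psi=mb .$$
Differentiation and Gaussian integration by parts give $D''=2K$ and $D-\theta D'/2=K$. Therefore
$$b=m+\theta\sigma',\qquad b'=\theta\sigma'',\qquad \sigma\sigma''=K-\sigma'^2. \tag{11}$$
Where $b>0$, define
$$r(\theta)=\frac1{\theta b(\theta)},\qquad U_\gamma(\theta)=\frac{m r}{\theta}-\frac1{2\theta^2}-\frac{\gamma r^2}2 .$$

**Lemma 1.** *We have $\gamma_c<1$, and $\gamma_c>0$ if and only if $\min D<1$. In that case (3) has a unique maximizer $\theta_c$. For $0<\gamma<\gamma_c$ there is a unique $\theta_\gamma>\theta_c$ with $\psi(\theta_\gamma)=\gamma$, and it is continuous in $\gamma$. With $R_c=r(\theta_c)$,*
$$K(\theta_c)\le(1-\sqrt{\gamma_c})^2,\qquad r(\theta_\gamma)<R_c,$$
$$E^*_\gamma:=\tfrac12\bigl(\gamma r(\theta_\gamma)^2-\theta_\gamma^{-2}\bigr)<\min\{0,U_\gamma(\theta_c)\}.$$

*Proof.* If $\min D\ge1$ then $\gamma_c=0$, so assume $\min D<1$. By Cauchy–Schwarz,
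$$|D'|/2\le\rho\theta+\nu\,\mathbb E(|Z|-\theta)_+<\sqrt{KD}.$$
Hence $\sigma''>0$ and $b$ is increasing. Since $D'(0)<0$, $D$ has a unique minimizer $\theta_*>0$, and $b=m>0$ there. Both $m$ and $b$ are smaller to the left of $\theta_*$. Let $\theta_+>\theta_*$ solve $D=1$. Then $\psi<0$ beyond $\theta_+$, and the maximum in (3) is positive and attained in $[\theta_*,\theta_+]$.

On this interval,
$$\frac{\psi'}{\theta b}=\frac{m\sigma''}{b}-\frac{\sigma'}\theta .$$
This is positive at $\theta_*$ and negative at $\theta_+$. In between, the first term has a negative derivative, because $\sigma''=(K-\sigma'^2)/\sigma$ and $m$ decrease while $b$ increases. At a zero of $\psi'$ we have $\theta\sigma''=\sigma'b/m\ge\sigma'$, so $(\sigma'/\theta)'\ge0$. Every zero is therefore a strict downward crossing, and there is exactly one. This gives $\theta_c$ and $\theta_\gamma$.

By the AM–GM inequality, $K=(1-m)(1-b)\le(1-\sqrt{mb})^2$ at $\theta_c$, where $0<m<b<1$. On $[\theta_*,\infty)$ we have $r'<0$, and (11) gives $U_\gamma'=(\psi-\gamma)rr'$. So $U_\gamma(\theta_\gamma)<U_\gamma(\theta_c)$. Finally, $m/\theta=\gamma r$ at $\theta_\gamma$, whence
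$$U_\gamma(\theta_\gamma)=E_\gamma^*=\frac{m/b-1}{2\theta_\gamma^2}<0.\qquad\blacksquare$$

The second lemma collects consequences of standard facts on Gaussian matrices. Let $\mathsf{MP}_\kappa$ be the Marchenko–Pastur law, which is the limiting spectral distribution of $W_\Gamma$ when $|\Gamma|/M\to\kappa$. For $\kappa\le1$ its lower edge is $(1-\sqrt\kappa)^2$. We also use that $\|\Phi\|\to1+\delta^{-1/2}$ in probability [21].

**Lemma 2.**

*(a) Fix $\theta>0$. W.h.p., $\beta+\theta F\ge(m(\theta)-o(1))R$ for all $x$.*

*(b) Fix a Lipschitz function $\chi$. W.h.p., uniformly over $\Gamma\supseteq\Gamma_\dagger$ and with $\kappa=|\Gamma|/M$,*
$$\frac1M\operatorname{tr}\chi(W_\Gamma^{1/2})=\kappa\int\chi(\sqrt t)\,d\mathsf{MP}_\kappa(t)+o(1).$$

*(c) Fix $\gamma\in(0,1)$. Let $\xi_\pm$ be the roots of $\xi^2-(1+\gamma-\kappa)\xi+\gamma$, with $\xi_+\ge\xi_-$ if they are real. Put*
$$\mathcal L_\kappa(\xi)=\kappa\log|\xi-\gamma|-\log|\xi|+\operatorname{Re}\xi-1 .$$
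*Then $L(\kappa):=\kappa\int\log|t-\gamma|\,d\mathsf{MP}_\kappa(t)=\mathcal L_\kappa(\xi_+)$.*

*Proof.* (a) Gordon's inequality [18] states that, for continuous $\phi$, real $t$ and independent standard Gaussian vectors $Z\in\mathbb R^N$, $Z'\in\mathbb R^M$,
$$\mathbb P\Bigl(\min_{\|x\|=1}\sqrt M\|\Phi x\|+\phi(x)<t\Bigr)\le2\,\mathbb P\Bigl(\min_{\|x\|=1}\|Z'\|-\langle Z,x\rangle+\phi(x)\le t\Bigr).$$
For $\phi=\theta f$, the second minimum is at least $\|Z'\|-\operatorname{dist}(Z,\theta\mathcal Z)$. By the law of large numbers this is $\sqrt M(m(\theta)+o(1))$. The claim follows by homogeneity.

(b) The trace is an $O(1)$-Lipschitz function of the standard Gaussian matrix $\sqrt M\Phi$. It deviates from its mean by $\varepsilon M$ with probability at most $2e^{-c\varepsilon^2M^2}$. Take a union bound over the at most $2^N$ sets, and apply the Marchenko–Pastur theorem to the means.

(c) For $\operatorname{Im}w>0$, the Stieltjes transform $G(w)=\int(t-w)^{-1}d\mathsf{MP}_\kappa$ satisfies $G=1/(\xi-w)$, where $\xi=1/(1+\kappa G)$ [21]. Hence $\xi^2-(1+w-\kappa)\xi+w=0$, and
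$$\frac{d}{dw}\bigl[\kappa\log(\xi-w)-\log\xi+\xi-1\bigr]=-\kappa G .$$
Comparing at infinity, where $\xi\to1$, the real part of the bracket equals $\kappa\int\log|t-w|\,d\mathsf{MP}_\kappa$. Let $w\to\gamma$ vertically and use monotone convergence. Then $\xi$ tends to one of $\xi_\pm$, and conjugate roots give the same value. Distinct real roots are both below $1$, so $d\xi_\pm/dw=(\xi_\pm-1)/(\xi_\pm-\xi_\mp)$ is negative only for $\xi_+$. Since $\operatorname{Im}\xi<0$, the limit is $\xi_+$. $\blacksquare$

The third lemma is the central step. It shows that approximate profiles can have only very particular parameters.

**Lemma 3.** *Fix $\gamma\in(0,1)$ and put $\kappa_\gamma=(1-\sqrt\gamma)^2$. Fix $\kappa\in[\rho,1/\delta]$, $\xi\ge\sqrt\gamma$ and $\theta>0$ with $\min\{\kappa,K(\theta)\}\le\kappa_\gamma$. Suppose that at least one of the equations*
$$\kappa=K(\theta),\qquad \xi=b(\theta),\qquad \gamma=\psi(\theta) \tag{12}$$
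*fails. Then there is $\varepsilon>0$ such that w.h.p. no $\varepsilon^2$-profile for $\gamma$ has parameters within $\varepsilon$ of $(\kappa,\xi,\theta)$.*

*Proof.* In this proof, $o(1)$ denotes a quantity that vanishes as $M\to\infty$ and then $\varepsilon\to0$, and $o(M)=M\,o(1)$. Put $q=\xi-\gamma>0$ and $\tau=\varepsilon^{1/3}$. Vectors in $\mathbb R^\Gamma$ are padded with zeros when needed.

*Step 1: a smoothed count.* Let $(\Gamma,\zeta)$ be a pattern with $k=|\Gamma|$ and $|k/M-\kappa|\le\varepsilon$. For $x\in\mathbb R^\Gamma$ and $w\in\mathbb R^N$, define $Z\in\mathbb R^N$ by
$$Z_\Gamma=\theta(\zeta+qx),\qquad Z_{\Gamma^c}=\theta w_{\Gamma^c}.$$
Let
$$Q_{\Gamma,\zeta}=\{Z:\ \zeta_jZ_j\ge\theta\text{ on }\Gamma\setminus\Gamma_\dagger,\ \ |Z_j|\le\theta\text{ on }\Gamma^c\}.$$
Call $(x,w)$ *admissible* if
$$\Bigl|\frac{\theta^2\|x\|^2}M-\frac1{\xi^2}\Bigr|\le\tau,\qquad \Bigl|\frac{\theta^2\langle\zeta,x\rangle}M-\frac\gamma{\xi^2}+1\Bigr|\le\tau, \tag{13}$$
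$$\|w_\Gamma-\gamma x+\zeta\|\le\tau\sqrt M,\qquad \operatorname{dist}(Z,Q_{\Gamma,\zeta})\le\tau\sqrt M. \tag{14}$$
Let $H=W_\Gamma-\gamma I$, and let $\varphi_\varepsilon$ be the $\mathcal N(0,\varepsilon^2I_k)$ density. Summing over the patterns above, set
$$Y=\sum_{\Gamma,\zeta}\int_{\mathbb R^\Gamma}\varphi_\varepsilon(Hx+\zeta)\,\mathbf 1\{(x,Wx)\text{ admissible}\}\,dx .$$

*Step 2: an approximate profile makes $Y$ large.* Suppose that $\|\Phi\|\le C$ and that $x_0$ is an $\varepsilon^2$-profile with parameters within $\varepsilon$ of $(\kappa,\xi,\theta)$. For its own pattern, $(x_0,Wx_0)$ satisfies (13) and (14) with $O(\varepsilon)$ in place of $\tau$. The second part of (13) comes from (5).

Let $d\sim\mathcal N(0,\varepsilon^2(H^2+\varepsilon I)^{-1})$, with density $\pi$. By Markov's inequality, with probability at least $1/2$,
$$\|Hd\|^2+\varepsilon\|d\|^2\le2\varepsilon^2k .$$
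For such $d$ we have $\|d\|=O(\sqrt{\varepsilon M})$, so $(x_0+d,W(x_0+d))$ is admissible when $\varepsilon$ is small. Since $\|Hx_0+\zeta\|\le\varepsilon^2\sqrt M$, we also have
$$\varphi_\varepsilon(Hx_0+\zeta+Hd)\ge e^{-O(\varepsilon M)}\det(H^2+\varepsilon I)^{-1/2}\,\pi(d).$$
Apply Lemma 2(b) with $\chi(t)=\frac12\log((t^2-\gamma)^2+\varepsilon)$. The resulting integral is continuous in the ratio and monotone in $\varepsilon$. So w.h.p. $\frac12\log\det(H^2+\varepsilon I)\le ML(\kappa)+o(M)$ for all the patterns at once. Integrating over $d$, w.h.p. the existence of $x_0$ implies
$$Y\ge\exp\bigl(-ML(\kappa)-o(M)\bigr). \tag{15}$$

*Step 3: the mean of $Y$.* Fix $x\ne0$. The variable $\langle Wx,x\rangle/\|x\|^2$ has law $\chi^2_M/M$. Its density is $\exp\bigl(\frac M2(\log t+1-t)+O(\log M)\bigr)$ on compact subsets of $(0,\infty)$. Given $\Phi x$, the component of $Wx$ orthogonal to $x$ is a centered isotropic Gaussian with variance $\|\Phi x\|^2/M$.

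Write $\tilde\xi^2=\langle w,x\rangle/\|x\|^2$ and $\tilde\theta^2=M/\langle w,x\rangle$. The component $w_\perp$ of $w$ orthogonal to $x$ satisfies $\tilde\theta^2\|w_\perp\|^2=\tilde\theta^2\|w\|^2-M\tilde\xi^2$. Hence, at admissible pairs, the density of $Wx$ at $w$ is
$$p_x(w)=\Bigl(\frac{\tilde\theta}{\sqrt{2\pi}}\Bigr)^N\exp\Bigl(-\frac{\tilde\theta^2\|w\|^2}2+M\bigl(\log\tilde\xi+\tfrac12\bigr)+o(M)\Bigr).$$
At such pairs $\tilde\xi=\xi+o(1)$, $\tilde\theta=\theta+o(1)$ and $\|w\|^2=O(M)$. Since $q+\gamma=\xi$, (13) and (14) also give
$$\|Z_\Gamma\|^2-\theta^2\|w_\Gamma\|^2=2\xi\theta^2\langle\zeta,x\rangle+(q^2-\gamma^2)\theta^2\|x\|^2+o(M)=M(1-2\xi)+o(M).$$
With $\varphi$ the standard Gaussian density on $\mathbb R^N$, it follows that
$$p_x(w)=\theta^N\varphi(Z)\exp\bigl(M(\log\xi+1-\xi)+o(M)\bigr).$$
In $\mathbb EY$, the integral of $\varphi_\varepsilon(w_\Gamma-\gamma x+\zeta)$ over $w_\Gamma$ is at most one, and $dx\,dw_{\Gamma^c}=\theta^{-N}q^{-k}dZ$. Therefore
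$$\mathbb EY\le e^{-M\mathcal L_\kappa(\xi)+o(M)}\sum_{\Gamma,\zeta}\int\varphi(Z)\,\mathbf 1\{\operatorname{dist}(Z,Q_{\Gamma,\zeta})\le\tau\sqrt M\}\,\mathbf 1_{\mathcal A}\,dZ,$$
where $\mathcal A$ is the condition
$$\Bigl|\frac{|\Gamma|}M-\kappa\Bigr|\le\varepsilon,\qquad \Bigl|\frac{\|Z_\Gamma-\theta\zeta\|^2}M-\Bigl(1-\frac\gamma\xi\Bigr)^2\Bigr|\le q^2\tau .$$

Bound the first indicator by $\exp(\tau M-\operatorname{dist}(Z,Q_{\Gamma,\zeta})^2/\tau)$, and set $\zeta_j=0$ off $\Gamma$. The resulting weight on $(\zeta,Z)$ is a product over coordinates, and each factor has total mass $1+O(\sqrt\tau)$. Let $\mathbb P_\tau$ be the normalized product measure. Then
$$\mathbb EY\le e^{-M\mathcal L_\kappa(\xi)+o(M)}\,\mathbb P_\tau(\mathcal A).$$
By (15) and Markov's inequality, it remains to show that
$$e^{M\Psi(\kappa)}\,\mathbb P_\tau(\mathcal A)\le e^{-cM},\qquad\text{where }\ \Psi(\kappa)=L(\kappa)-\mathcal L_\kappa(\xi), \tag{16}$$
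with $c>0$ independent of small $\varepsilon$.

Under $\mathbb P_\tau$, the pairs $(\zeta_j,Z_j)$ are independent, with densities bounded by the Gaussian density. As $\tau\to0$, $Z_j$ becomes standard normal and, off $\Gamma_\dagger$, $\zeta_j$ becomes $\operatorname{sign}(Z_j)\mathbf 1\{|Z_j|>\theta\}$. So $|\Gamma|/M$ and $\|Z_\Gamma-\theta\zeta\|^2/M$ have means $K(\theta)+o(1)$ and $D(\theta)+o(1)$. They concentrate exponentially by Bernstein's inequality.

*Step 4: the case $\kappa\le\kappa_\gamma$.* Here $\xi_-\le\sqrt\gamma\le\xi_+$, and
$$\mathcal L_\kappa'(t)=\frac{(t-\xi_-)(t-\xi_+)}{t(t-\gamma)} .$$
So $\xi_+$ is the unique minimizer of $\mathcal L_\kappa$ on $[\sqrt\gamma,\infty)$. By Lemma 2(c), $\Psi(\kappa)\le0$, with equality only if $\xi=\xi_+$. Thus (16) holds unless
$$\kappa=(1-\xi)(1-\gamma/\xi),\qquad \kappa=K(\theta),\qquad 1-\gamma/\xi=\sigma(\theta).$$
These give $\xi=1-K/\sigma=b$ and $\gamma=\xi(1-\sigma)=\psi$, which is (12).

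*Step 5: the case $\kappa>\kappa_\gamma\ge K(\theta)$.* The Chernoff bound for $|\Gamma|$ gives
$$\mathbb P_\tau(\mathcal A)\le e^{-MI+o(M)},\qquad I=\int_{\kappa_\gamma}^\kappa\log(t/\kappa_\gamma)\,dt>0 .$$
The function $\Psi$ is continuous. Since $\xi_+$ is a stationary point of $\mathcal L_\kappa$, away from double roots
$$\Psi'(\kappa)=\log|\xi_+-\gamma|-\log(\xi-\gamma).$$
We have $(\xi_+-\gamma)(\xi_--\gamma)=\gamma\kappa$. For $\kappa>\kappa_\gamma$ the roots are conjugate or both negative, so $|\xi_+-\gamma|^2\le\gamma\kappa$. Also $(\xi-\gamma)^2\ge(\sqrt\gamma-\gamma)^2=\gamma\kappa_\gamma$. Hence $\Psi'(t)\le\frac12\log(t/\kappa_\gamma)$ for $t>\kappa_\gamma$. Step 4 gives $\Psi(\kappa_\gamma)\le0$, so $\Psi(\kappa)\le I/2$ and (16) follows. $\blacksquare$

The fourth lemma places approximate profiles at the bottom of an energy well.

**Lemma 4.** *Let $0<\gamma'\le\gamma<\gamma_c$ and $c_0>0$. There is $\varepsilon>0$ such that, w.h.p., every $\varepsilon$-profile for $\gamma'$ with*
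$$\beta^2\ge\gamma'R^2,\qquad \gamma'R\le\gamma R_c \tag{17}$$
*satisfies $R<R_c$ and $E_{\gamma'}\le E^*_{\gamma'}+c_0$.*

*Proof.* By (5), (17) and $\beta\le\|\Phi\|R$, both $\beta$ and $R$ lie between positive constants when $\varepsilon$ is small. Insert $F=\gamma'R^2-\beta^2+O(\varepsilon)$ into Lemma 2(a) at $\theta_c$, and use $m(\theta_c)=\theta_c\gamma_cR_c$. This gives
$$\beta(1-\theta_c\beta)\ge\theta_cR\,(\gamma_cR_c-\gamma'R)-O(\varepsilon)-o(1)>0 .$$
So $\theta>\theta_c$, and the parameters lie within $o(1)$ of the compact set $[\rho,1/\delta]\times[\sqrt{\gamma'},C]\times[\theta_c,C]$.

On this set $K(\theta)\le K(\theta_c)\le\kappa_{\gamma'}$, by Lemma 1. Lemma 3 therefore applies at every point except $(K(\theta_{\gamma'}),b(\theta_{\gamma'}),\theta_{\gamma'})$. By a finite covering, for small $\varepsilon$ the parameters lie in any prescribed neighborhood of that point. At that point $R=r(\theta_{\gamma'})<R_c$ and $(\gamma'R^2-\beta^2)/2=E^*_{\gamma'}$. Finally, $E_{\gamma'}=(\gamma'R^2-\beta^2)/2+O(\varepsilon)$ by (5). $\blacksquare$

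The last lemma handles slow decay. It uses a Bregman distance as a Lyapunov function, a device familiar from [22].

**Lemma 5.** *Let $\gamma_c>0$. For each $C_0$ there are $C_1$ and $\bar\gamma\in(0,1/2]$ such that the following holds w.h.p. If $\|v(t_0)\|\le C_0\sqrt M$, and if $0\le\gamma(t)\le\bar\gamma$ and $\|e\|\le\lambda(t)\sqrt M$ on $[t_0,t_1]$, then $\|v(t)\|\le C_1\sqrt M$ on $[t_0,t_1]$.*

*Proof.* Let $h=a-a^\dagger$, $\ell=\lambda\sqrt M$ and $B=\|a^\dagger\|_1-\langle\hat z,a^\dagger\rangle\ge0$. Put
$$V=\tfrac12\|h\|^2+\lambda B=\tfrac12\|a\|^2-\langle u,a^\dagger\rangle+\lambda\|a^\dagger\|_1+\tfrac12\|a^\dagger\|^2 .$$
The second expression gives $\dot V=\langle h,\dot u\rangle-\dot\lambda(\|a\|_1-\|a^\dagger\|_1)$. Also $\langle\hat z,h\rangle=\|a\|_1-\|a^\dagger\|_1+B$. By (6), and then Lemma 2(a) at $\theta_c$,
$$\dot V\le-\|\Phi h\|^2+\ell\|\Phi h\|-(1-\gamma(t))\lambda f(h)-\lambda B\le C\ell^2-c\,\ell\|h\|-\lambda B .$$
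Hence $P=V/\ell^2$ satisfies $\dot P\le C-c\sqrt P+2\bar\gamma P$ whenever $P\ge1$.

By (9), $B\le2\lambda\sum_{j\in\Gamma_\dagger}(1+|v_j|)$, so $P(t_0)$ is bounded in terms of $C_0$. Choose $P_1\ge1$ above this bound with $c\sqrt{P_1}\ge C+2$, and choose $\bar\gamma\le1/(2P_1)$. Then $P$ cannot cross $P_1$. Since $v=h/\lambda+\hat z$, the claim follows. $\blacksquare$

## Appendix C: Proof of Theorem 1

*The initial rate.* Take $C_1$ and $\bar\gamma$ from Lemma 5 with $C_0=2$. If $\|v\|\le(C_1+1)\sqrt M$ and $\gamma_0\le1/2$, then $x=g(v)/(1-\gamma_0)$ has $R\le C_2$, with $C_2$ independent of $\gamma_0$. By (5), an $\varepsilon$-profile for $\gamma_0$ with $R\le C_2$ has $\beta\ge c$ once $\gamma_0$ and $\varepsilon$ are small. Fix $\gamma_0\le\min\{\bar\gamma,\gamma\}$ so small that all such $\varepsilon$-profiles satisfy (17) with $\gamma'=\gamma_0$.

*The wells.* By Lemma 1, choose $c_0>0$ such that
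$$E^*_{\gamma'}+3c_0\le\min\{0,U_{\gamma'}(\theta_c)\}\qquad\text{for all }\gamma'\in[\gamma_0,\gamma].$$
For $j=1,2$ define
$$\mathcal W_j(\gamma')=\{x:\ R<R_c,\ \ E_{\gamma'}(x)\le E^*_{\gamma'}+jc_0\}.$$
On the sphere $R=R_c$, Lemma 2(a) gives, for all these $\gamma'$,
$$E_{\gamma'}\ge\frac{\beta^2}2-\frac\beta{\theta_c}+\frac{m(\theta_c)R_c}{\theta_c}-\frac{\gamma'R_c^2}2-o(1)\ge U_{\gamma'}(\theta_c)-o(1)>E^*_{\gamma'}+2c_0 .$$
This has two consequences.

(i) A continuous path that starts in $\mathcal W_j(\gamma')$, and along which $E_{\gamma'}$ never exceeds its initial value, stays in $\mathcal W_j(\gamma')$.

(ii) There is $c_1>0$ with the following property. If $x\in\mathcal W_1(\gamma')$, $\|x'-x\|\le c_1\sqrt M$, and $\gamma''\in[\gamma_0,\gamma]$ is within $c_1$ of $\gamma'$, then $x'\in\mathcal W_2(\gamma'')$. Indeed, by uniform continuity, $E_{\gamma''}\le E^*_{\gamma''}+2c_0$ on the segment from $x$ to $x'$, so the segment does not meet the sphere.

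Put $\gamma_n=\gamma$. Choose $n$ so large that $\gamma_{i+1}-\gamma_i\le c_1$, and that replacing $\gamma_i$ by $\gamma_{i+1}$ in $x=g/(1-\gamma_i)$ moves any point with $R\le R_c$ by at most $c_1\sqrt M/2$.

By (5), an $\varepsilon$-profile in $\mathcal W_2(\gamma_i)$ has $(\gamma_iR^2-\beta^2)/2\le-c_0+O(\varepsilon)$, so it satisfies (17). Lemma 4, applied to $\gamma_0,\dots,\gamma_n$, now provides a single $\varepsilon>0$ such that w.h.p.:

(iii) Every $\varepsilon$-profile for $\gamma_i$ in $\mathcal W_2(\gamma_i)$ lies in $\mathcal W_1(\gamma_i)$. Every $\varepsilon$-profile for $\gamma_0$ with $R\le C_2$ lies in $\mathcal W_1(\gamma_0)$.

*Relaxation of the ideal flow.* Choose $C_3\ge C_1+1$ such that $\|g(v)\|\le R_c\sqrt M$ implies $\|v\|\le C_3\sqrt M$. Consider an ideal trajectory at rate $\gamma_i$ with $\|v\|\le C_3\sqrt M$ on $[0,\bar t]$. By (10), $\int_0^{\bar t}\|\dot g\|^2\le CM$. By (8),
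$$\frac{d}{dt}\mathcal F_{\gamma_i}=-(1-\gamma_i)\mathcal F_{\gamma_i}-(W-I)\dot g .$$
Hence $\int_0^{\bar t}\|\mathcal F_{\gamma_i}\|^2\le CM$, with $C$ independent of $\bar t$. Fix $\bar t$ so large that $x=g/(1-\gamma_i)$ must be an $\varepsilon$-profile at some time in $[0,\bar t]$.

By (i) and (iii), an ideal trajectory that starts in $\mathcal W_2(\gamma_i)$ stays there and is in $\mathcal W_1(\gamma_i)$ at time $\bar t$. Likewise, an ideal trajectory at rate $\gamma_0$ with $\|v\|\le(C_1+1)\sqrt M$ on $[0,\bar t]$ ends in $\mathcal W_1(\gamma_0)$.

*Comparison with the LCA.* Suppose that $\lambda\le\eta\alpha$, $\eta\le1/2$ and $\|v\|\le(C_3+1)\sqrt M$. By (9), $\hat z$ and $z$ differ in at most
$$\eta M+\|v\|^2/(\eta^{-1}-1)^2=O(\eta M)$$
entries. So the last two terms of (7) have norm $O(\sqrt{\eta M})$. The field $\mathcal F_{\gamma_i}$ is $O(1)$-Lipschitz. By Grönwall's inequality, over a window of length $\bar t$ at rate $\gamma_i$, the LCA stays within $Ce^{C\bar t}\sqrt{\eta M}$ of the ideal trajectory with the same starting point, as long as $\|v\|\le(C_3+1)\sqrt M$.

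Fix $\eta$ so small that this distance is less than $\sqrt M\min\{1,(1-\gamma)c_1/2\}$. If the ideal trajectory obeys $\|v\|\le C_3\sqrt M$, the comparison then holds for the whole window.

*Induction over windows.* During stage 1 and the first window of stage 2 the rate is $\gamma_0$, so $\|v\|\le C_1\sqrt M$ by Lemma 5. The ideal trajectory of that window therefore obeys $\|v\|\le(C_1+1)\sqrt M$ and ends in $\mathcal W_1(\gamma_0)$. By (ii), the LCA starts the next window in $\mathcal W_2(\gamma_1)$.

Cut stage 3 into windows of length $\bar t$ as well. Whenever the LCA starts a window in $\mathcal W_2(\gamma_i)$, the ideal trajectory stays in that set and ends in $\mathcal W_1(\gamma_i)$. By (ii), the LCA starts the next window in $\mathcal W_2$ for the next rate.

Thus $\|v\|\le(C_3+1)\sqrt M$ until $\lambda$ reaches $\lambda_{\min}$. From then on the rate is zero, and Lemma 5 applies with $C_0=C_3+1$. Since $a-a^\dagger=\lambda(v-\hat z)$, the theorem follows. $\blacksquare$

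## Appendix D: Proof of Theorem 2

*Genericity.* Almost surely:

- $W_\Gamma-\gamma I$ is invertible for every $\Gamma$.
- For every pattern, $x^{\Gamma,\zeta}=-(W_\Gamma-\gamma I)^{-1}\zeta$ satisfies $|\Phi_j^T\Phi_\Gamma x^{\Gamma,\zeta}|\ne1$ for all $j\notin\Gamma$, because $\Phi_j$ is independent of $\Phi_\Gamma$.
- The positive eigenvalues of $W$ are simple. By rotation invariance, their eigenvectors have no zero entry.

At an equilibrium of the ideal flow, $g=(1-\gamma)x^{\Gamma,\zeta}$, where $(\Gamma,\zeta)$ is the pattern of $g$. Since $\gamma\neq1$, $g$ determines $v$. So there are finitely many equilibria, and each has $|v_j|\ne1$ for all $j\notin\Gamma_\dagger$.

*Step 1: w.h.p., at every equilibrium $W_\Gamma$ has an eigenvalue below $\gamma$.* If $\gamma\ge1$, this holds for all $\Gamma\supseteq\Gamma_\dagger$ by interlacing, since $W_{\Gamma_\dagger}$ w.h.p. has an eigenvalue below $1$.

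Let $\gamma<1$, and consider a profile with $W_\Gamma\succeq\gamma I$. Then $|\Gamma|\le M$ and $\sqrt\gamma\le\xi\le C$, and (5) gives $\theta\le C$. Lemma 2(b) with $\chi(t)=(\sqrt\gamma-t)_+$ gives $\kappa\le\kappa_\gamma+o(1)$.

To bound $\theta$ below, fix a pattern with $|\Gamma|\le M$ and condition on $\Phi_\Gamma$, which determines $x^{\Gamma,\zeta}$ and $\theta$. A profile must satisfy $|\Phi_j^T\Phi_\Gamma x^{\Gamma,\zeta}|\le1$ for all $j\notin\Gamma$. This has probability $\mathbb P(|Z|\le\theta)^{N-|\Gamma|}\le\theta^{N-M}$. There are at most $3^N$ patterns and $\delta<1$, so w.h.p. $\theta\ge c$.

The parameters therefore lie within $o(1)$ of the compact set $[\rho,\kappa_\gamma]\times[\sqrt\gamma,C]\times[c,C]$. No point of this set solves (12), because a solution would have $b>0$, $m>0$ and $\gamma=mb\le\gamma_c$. Lemma 3 and a finite covering exclude the profile.

From now on, fix a matrix $\Phi$ with these properties. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $t\to\infty$.

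*Step 2: the output converges.* By (6),
$$\frac{d}{dt}(u-a^\dagger)=-W(u-a^\dagger)+\lambda(W-I)\hat z .$$
Since $\gamma(t)\to\gamma$ and $\gamma$ is not an eigenvalue of $W$, variation of constants gives
$$u(t)-a^\dagger=\sum_{\omega<\gamma}e^{-\omega t}h_\omega+O(\lambda(t)). \tag{18}$$
The sum is over distinct eigenvalues of $W$, and $h_\omega$ lies in the corresponding eigenspace. So $a(t)\to a^\dagger+h_0$ with $\Phi h_0=0$. We must show that $h_0=0$ only for a null set of initial states.

*Step 3: if $h_0=0$, the active set and its signs are eventually a fixed pattern.* Suppose first that some $h_\omega\ne0$. The term with the smallest such $\omega$ dominates every coordinate of (18). So eventually all nodes are active, with fixed signs.

Suppose instead that all $h_\omega=0$. Then $v$ is bounded, so (7) and (9) give $\dot v=\mathcal F_\gamma(v)+o(1)$, and (10) gives $\dot{\mathcal E}\le o(1)$. By the Arzelà–Ascoli theorem, every sequence $t_i\to\infty$ has a subsequence along which $v(t_i+\cdot)$ converges to a bounded ideal trajectory on $\mathbb R$. If $\mathcal E$ is constant on an interval along an ideal trajectory, then $g$ is constant there and equals some $(1-\gamma)x^{\Gamma,\zeta}$. This can happen at only finitely many energy levels.

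If $\mathcal E(v(t))$ did not converge, choose a level outside this finite set and strictly between its lower and upper limits. Since $\dot{\mathcal E}\le o(1)$, there are times $t_i\to\infty$ at which $\mathcal E$ equals this level without having exceeded it on $[t_i-1,t_i]$. A limiting trajectory would have constant energy on $[-1,0]$, a contradiction.

So $\mathcal E(v(t))$ converges, and $g$ is constant on every limiting trajectory. By (8), such a trajectory is a bounded solution on $\mathbb R$ of $\dot v=-(1-\gamma)v+\text{const}$, and is therefore constant. The limit set of $v(t)$ is thus a connected set of equilibria, hence a single equilibrium. Since $|v_j|\ne1$ off $\Gamma_\dagger$ at that point, the pattern is eventually fixed.

*Step 4: the null set.* Let $(\Gamma,\zeta)$ be the final pattern. Let $\omega$ be the smallest eigenvalue of $W_\Gamma$, and $p$ a corresponding unit eigenvector, chosen once for each $\Gamma$. In the first case of Step 3, $\omega=0$ and $u\to a^\dagger$. In the second, $\omega<\gamma$ by Step 1 and $u-a^\dagger=O(\lambda)$. In both cases,
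$$e^{\omega t}\langle p,(u-a^\dagger)_\Gamma\rangle\to0 .$$
Once the pattern is fixed, the derivative of this quantity is $(\omega-1)\langle p,\zeta\rangle e^{\omega t}\lambda(t)$. So for some integer $t_1$,
$$e^{\omega t_1}\langle p,(u(t_1)-a^\dagger)_\Gamma\rangle=(1-\omega)\langle p,\zeta\rangle\int_{t_1}^\infty e^{\omega t}\lambda(t)\,dt .$$
This confines $u(t_1)$ to one of countably many hyperplanes that do not depend on $u(0)$. The right side of (2) is globally Lipschitz in $u$, so the map $u(0)\mapsto u(t_1)$ is bi-Lipschitz. The preimages of these hyperplanes are therefore null sets. $\blacksquare$

## Appendix E: Proof of Theorem 3

W.h.p. $\mu\|W\|<1$. Put $h_l=a_l-a^\dagger$ and $x_l=h_l/\lambda_l$. A step of (4) at rate $\gamma$ reads
$$(1-\mu\gamma)x_{l+1}=\mu(v_l-\hat z_l),\qquad v_l=(\mu^{-1}I-W)x_l+\Phi^Te/\lambda_l,$$
where $\hat z_l$ is $v_l+a^\dagger/\lambda_l$ clipped to $[-1,1]^N$. Statement (9) holds for $\hat z_l$ and $z(v_l)$. Setting $e=0$ and replacing $\hat z_l$ by $z(v_l)$ gives the *ideal step*
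$$x_{l+1}=x_l-\mu'\bigl[(W-\gamma I)x_l+z_{l+1}\bigr],\qquad z_{l+1}\in\partial f(x_{l+1}),\quad \mu'=\frac\mu{1-\mu\gamma}. \tag{19}$$

This is an $O(1)$-Lipschitz map, and it is a proximal gradient step for $ME_\gamma$. Since $W-\gamma I\preceq I/\mu'$, the point $x_{l+1}$ minimizes a $(1/\mu')$-strongly convex majorant of $ME_\gamma$ that is exact at $x_l$. Hence $E_\gamma\le E_\gamma(x_l)$ on the segment $[x_l,x_{l+1}]$, and
$$ME_\gamma(x_{l+1})\le ME_\gamma(x_l)-\frac{\|x_{l+1}-x_l\|^2}{2\mu'},\qquad \|(W-\gamma I)x_{l+1}+z_{l+1}\|\le C\|x_{l+1}-x_l\|. \tag{20}$$

*Part (a).* Let $J_l$ be the objective (1) with threshold $\lambda_l$, and let $\ell_l=\lambda_l\sqrt M$. The proximal gradient inequality [23, Lemma 2.3], followed by Lemma 2(a) at $\theta_c$, gives
$$\frac{\|h_{l+1}\|^2-\|h_l\|^2}{2\mu}\le J_l(a^\dagger)-J_l(a_{l+1})\le C\ell_l^2-c\,\ell_l\|h_{l+1}\| .$$
Suppose that $\|h_l\|\le P\ell_l$ but $\|h_{l+1}\|>P\ell_{l+1}\ge P\ell_l/2$. For any sufficiently large constant $P$, this yields $\|h_{l+1}\|^2\le(P^2-1)\ell_l^2$. That is a contradiction if the rate is at most $1/(2\mu P^2)$. So the bound $\|x_l\|\le P\sqrt M$ is preserved under slow decay, which replaces Lemma 5.

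Properties (i)–(iii) of Appendix C concern only the energy and are unchanged. By the segment property and (i), ideal steps do not leave a well. By (20), a bounded ideal trajectory meets an $\varepsilon$-profile within a bounded number $\bar t$ of steps. By (9), once $\lambda_l\le\eta\alpha$, true and ideal steps from a point with $R=O(1)$ differ by $O(\sqrt{\eta M})$. Over $\bar t$ steps the trajectories therefore differ by at most $C^{\bar t}\sqrt{\eta M}$. These are the facts used in the induction over windows in Appendix C, which now gives $\|x_l\|\le C\sqrt M$ for all $l$.

*Part (b).* We use the genericity properties and Step 1 of Appendix D. As statements about profiles, they also hold at $\gamma=1$. Suppose that $a_l\to a^\dagger$. Then (19) holds for large $l$. As in (18),
$$h_l=\sum_{0<\omega<\gamma}(1-\mu\omega)^l\,h^{(\omega)}+O(\lambda_l),$$
with $h^{(\omega)}$ in the $\omega$-eigenspace of $W$.

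If some $h^{(\omega)}\ne0$, all coordinates of $a_l$ are eventually nonzero with fixed signs. Otherwise $x_l$ is bounded. Then (20) shows that $x_{l+1}-x_l\to0$ and that all limit points are profiles. There are finitely many profiles, so $(x_l,z_l)$ converges. The limit has $|z_j|<1$ off its set $\Gamma$, so again the pattern is eventually fixed.

Let $(\Gamma,\zeta)$ be the final pattern, and put
$$w_l=(W_\Gamma-\gamma I)(h_l)_\Gamma+\lambda_l\zeta .$$
By (19), eventually $w_{l+1}=(I-\mu W_\Gamma)w_l$. In the first case, the smallest eigenvalue of $W_\Gamma$ is $0$ and $w_l\to0$. In the second, it is below $\gamma$ and $w_l=O((1-\mu\gamma)^l)$. In both cases $\Pi w_l=0$ for some $l$, where $\Pi$ projects onto the lowest eigenspace of $W_\Gamma$.

It remains to show that this has probability zero. Fix $l$ and the sign vectors of $a_1,\dots,a_l$; there are countably many choices. With these signs prescribed, (4) expresses $w_l$ as a polynomial in $\Phi$. Its value at $\Phi=0$ is $\gamma a^\dagger_\Gamma$ plus a vector that does not depend on $a^\dagger$. Exclude the countably many $a^\dagger$ for which one of these values vanishes.

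By rotation invariance, $\Pi w_l(0)\ne0$ almost surely. Replacing $\Phi$ by $t\Phi$ with $t>0$ does not change $\Pi$. So $t\mapsto\Pi w_l(t\Phi)$ is a nonzero polynomial and has finitely many zeros. Given its direction, the Frobenius norm of $\Phi$ has a density. Hence $\Pi w_l\ne0$ almost surely. $\blacksquare$
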